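\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\fl}[1]{\underline{#1}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the orthogonality and multispectrality\\ of the bivariate Bannai-Ito polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The orthogonality relation, the two Dunkl difference equations and the 3- and 9-term recurrence relations of the bivariate Bannai-Ito polynomials of Lemay and Vinet are derived from the univariate difference equation and recurrence relation alone. No $q\to-1$ limit, hypergeometric identity or representation theory is used. The orthogonality and the 9-term relation both follow from one shift rule for the moment functional. The nine-term difference equation follows from an identity between two idempotents.
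\end{abstract}

\section*{Introduction}

The Bannai-Ito (BI) polynomials arose in the theory of association schemes \cite{BI}. Tsujimoto, Vinet and Zhedanov \cite{TVZ} later characterized them as the eigenfunctions of a difference operator built from two reflections. Lemay and Vinet \cite{LV} extended them to two variables, following the constructions of Tratnik \cite{Tratnik} and of Gasper and Rahman \cite{GR}. Their results are an orthogonality relation with explicit weights and norms, two difference equations and two recurrence relations.

In \cite{LV}, orthogonality is proved by inserting the univariate weights and norms for two types of truncation and matching Pochhammer symbols for each of the eight parity classes of $(n_1,n_2,N)$. The two nine-term relations are obtained as $q\to-1$ limits of Iliev's relations for the bivariate Askey-Wilson polynomials \cite{Iliev}. De Bie and De Clercq \cite{DD} treat any number of variables, again by a limit, starting from the $q$-Racah polynomials and the higher rank $q$-Bannai-Ito algebra.

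The purpose of this paper is to prove all three propositions of \cite{LV} directly, with their explicit constants. We characterize the univariate moment functional by two Pearson equations. These show at once that multiplication by a certain quadratic polynomial shifts its parameters. The norm of the first factor of a bivariate polynomial is a product of these quadratics, and orthogonality follows. The argument needs no truncation, so it also covers the untruncated polynomials. The same shift rule gives the 9-term recurrence relation. For the nine-term difference equation, the only real step is the one-line identity \eqref{key}.

Several ideas are borrowed. Summing over one variable at a time is Tratnik's method \cite{Tratnik}. Deducing bispectrality from univariate contiguity relations is the strategy of Cramp\'e et al.\ for the Racah case \cite{Griffiths}. Contiguity relations for the BI polynomials are listed in \cite{CMVZ}, where they come from $q\to-1$ limits. Christoffel transforms and the symmetrizability of the BI operator go back to \cite{TVZ}, and moment functionals for the $-1$ families are studied in \cite{CG}. Computing a total mass by shifting parameters is a classical device \cite{KM}. Our idempotents are akin to the degenerate Hecke generators of \cite{GVZ}. The only results we use without proof are \eqref{diff} and \eqref{rec}.

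Section 1 treats the univariate functional. Section 2 proves the orthogonality relation and section 3 the multispectrality. The appendix only translates our formulas into the tables of \cite{LV}.

%----------------------------------------------------------------
\section{Univariate Bannai-Ito polynomials}

We write $\fl n=\lfloor n/2\rfloor$, $\cl n=\lceil n/2\rceil$, $n_p=\cl n-\fl n$ and $(z)_n=z(z+1)\cdots(z+n-1)$. In terms of the monic BI polynomials $B_n(x;\rho_1,\rho_2,r_1,r_2)$ of \cite{TVZ,LV}, let
\[
P_n(z)=P_n(z;a,b,c,d)=B_n(z-\tfrac14;\,a-\tfrac14,\,b-\tfrac14,\,\tfrac14-c,\,\tfrac14-d).
\]
We assume that $\sigma=a+b+c+d$ is not in $\mathbb Z_{\le0}$. Put
\[
R_\pm f(z)=f(\pm\tfrac12-z),\qquad \Phi_+=(z-a)(z-b),\qquad \Phi_-=(z+c)(z+d).
\]
The difference equation \cite[\S2]{TVZ} reads
\begin{equation}\label{diff}
\mathcal LP_n=\lambda_n(\sigma)P_n,\qquad
\mathcal L=\frac{\Phi_+}{2z-\frac12}(1-R_+)-\frac{\Phi_-}{2z+\frac12}(1-R_-),\qquad
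\lambda_n(\sigma)=\begin{cases}\frac n2& n\text{ even},\\ \frac{1-n}2-\sigma& n\text{ odd}.\end{cases}
\end{equation}
The eigenvalues are distinct, so \eqref{diff} determines $P_n$. The invariance of $\mathcal L$ under $(z,a,b,c,d)\to(-z,c,d,a,b)$ therefore gives
\begin{equation}\label{mirror}
P_n(-z;c,d,a,b)=(-1)^nP_n(z;a,b,c,d).
\end{equation}
Let $e_n=b$ for $n$ even and $e_n=d$ for $n$ odd, and put
\[
k_n=\fl n+n_p(b+d),\qquad l_n=k_n+a+c,\qquad v_n=\frac{a+e_{n+1}+\frac n2}{\sigma+n}.
\]
The recurrence relation \cite[\S4]{TVZ} reads
\begin{equation}\label{rec}
\begin{gathered}
zP_n=P_{n+1}+g_nP_n+u_nP_{n-1},\qquad g_n=a-A_n-C_n,\qquad u_n=A_{n-1}C_n,\\
A_n=l_nv_n,\qquad C_n=-k_n(1-v_{n-1}).
\end{gathered}
\end{equation}
Terms containing the factor $k_0=0$, or a polynomial of negative index, are always omitted.

Define shifted parameters by
\[
(a_0,c_0)=(a,c),\qquad (a_{n+1},c_{n+1})=(c_n+\tfrac12,\,a_n+\tfrac12).
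\]
A superscript $(n)$ means that $(a,b,c,d)$ is replaced by $(a_n,b,c_n,d)$; for example $\sigma^{(n)}=\sigma+n$. We also put
\[
\pi_n=(a_n+d)(c_n+b)=(a+e_{n+1}+\tfrac n2)(c+e_n+\tfrac n2),\qquad
\Pi_n=\prod_{t=0}^{n-1}\pi_t,\qquad F_n(z)=\prod_{t=0}^{n-1}(z-a_t)(z+c_t).
\]
Note that $\pi^{(n)}_t=\pi_{n+t}$ and $v_n(1-v_n)=\pi_n/(\sigma+n)^2$.

Let $\av{\cdot}$ be the linear functional on polynomials defined by $\av{P_n}=\delta_{n,0}$. Induction on $t$ in \eqref{rec} shows that $\av{z^tP_n}=0$ for $t<n$ and that $\av{z^nP_n}=u_1\cdots u_n$. Hence $\av{P_nP_m}=h_n\delta_{n,m}$ with
\begin{equation}\label{h}
h_n=u_1\cdots u_n=(-1)^n\,\Pi_n\,\frac{\fl n!\,(a+c)_{\cl n}(b+d)_{\cl n}(\sigma)_{\fl n}}{(\sigma)_n^2}.
\end{equation}

\begin{lemma}[Pearson equations]\label{pearson}
A linear functional is a multiple of $\av\cdot$ if and only if, for both signs, it annihilates $\Phi_\pm f$ for every $R_\pm$-invariant polynomial $f$.
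\end{lemma}

\begin{proof}
Let $I_M$ be the span of the $2M$ polynomials $\Phi_\pm(z)(z\mp\frac14)^{2t}$, $0\le t<M$. If $\deg f\le 2M$, then $(f-R_\pm f)/(2z\mp\frac12)$ is an $R_\pm$-invariant polynomial of degree less than $2M$, so $\mathcal Lf\in I_M$. Thus $I_M$ contains $P_1,\dots,P_{2M}$, and by dimension it is spanned by them.
\end{proof}

\begin{lemma}[Shift rule]\label{shift}
For every polynomial $f$,
\[
\av{F_nf}=(-1)^n\,\frac{(a+c)_n\,\Pi_n}{(\sigma)_n}\,\av f^{(n)}.
\]
\end{lemma}

\begin{proof}
It is enough to treat $n=1$ and iterate. We have
\[
F_1\Phi_+^{(1)}=\Phi_+\cdot(z+c)(z-c-\tfrac12),\qquad F_1\Phi_-^{(1)}=\Phi_-\cdot(z-a)(z+a+\tfrac12).
\]
The cofactors of $\Phi_+$ and $\Phi_-$ are invariant under $R_+$ and $R_-$ respectively. By Lemma \ref{pearson}, $f\mapsto\av{F_1f}$ is a multiple of $\av\cdot^{(1)}$. Since $F_1=\Phi_++(b+c)(z-a)$, the constant is $\av{F_1}=-(b+c)A_0=-(a+c)\pi_0/\sigma$.
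\end{proof}

Under a truncation condition the functional is a finite sum. For integers $0\le i\le j$ and $0\le M\le N$, put
\[
G_{\xi,\eta}(i,j)=\frac{(\eta-\xi)_{\cl{j-i}}\;(\eta)_{\fl{j+i}}}{\fl{j-i}\,!\;(\xi)_{\cl{j+i}}},\qquad
\Lambda_{\xi,\eta}(M,N)=\frac{(\eta-\xi)_{\cl{N+M}}\;(\eta)_{\fl{N+M}}}{\fl{N-M}\,!\;(\xi)_{\cl{N-M}}}.
\]
In particular $\Lambda_{\xi,\eta}(0,N)=G_{\xi,\eta}(0,N)$ and $\Lambda_{\xi,\eta}(N,N)=(\eta-\xi)_N(\eta)_N$.

\begin{lemma}[Truncation]\label{trunc}
Suppose that $e_N=-c-\frac N2$. Put $\xi=c-a+\frac12$, $\eta=2c+\frac12$, $\zeta=\eta+b+d$, and assume that none of $\xi,\eta,\zeta,\eta-\xi,\zeta-\eta,\zeta-\xi$ is in $\mathbb Z_{\le0}$. Then, with $z_t=(-1)^{t+1}(c+\frac t2)$,
\begin{align}
(-1)^M\Pi_M&=\frac{\Lambda_{\xi,\zeta}(M,N)}{G_{\xi,\zeta}(0,N)}\qquad(0\le M\le N),\label{Pi}\\
\av f&=\sum_{t=0}^N\frac{G_{\xi,\eta}(0,t)\,G_{\eta,\zeta}(t,N)}{G_{\xi,\zeta}(0,N)}\,f(z_t).\label{sum}
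\end{align}
\end{lemma}

\begin{proof}
We have $c+e_t=-\frac N2$ if $N-t$ is even and $c+e_t=\zeta+\frac{N-1}2$ otherwise. Hence
\begin{equation}\label{pit}
-\pi_t=\begin{cases}\frac{N-t}2\,\big(\zeta-\xi+\frac{N+t}2\big)&N-t\text{ even},\\[0.3em]
\big(\xi+\frac{N-t-1}2\big)\big(\zeta+\frac{N+t-1}2\big)&N-t\text{ odd}.\end{cases}
\end{equation}
This is $\Lambda_{\xi,\zeta}(t+1,N)/\Lambda_{\xi,\zeta}(t,N)$, which proves \eqref{Pi}.

Let $w_t=G_{\xi,\eta}(0,t)G_{\eta,\zeta}(t,N)$. From the definition of $G$,
\[
\frac{G_{\xi,\eta}(0,t+1)}{G_{\xi,\eta}(0,t)}=\frac{c+e+\frac t2}{c-e+\frac{t+1}2},\qquad
\frac{G_{\eta,\zeta}(t+1,N)}{G_{\eta,\zeta}(t,N)}=-\frac{c+e_t+\frac t2}{c-e_t+\frac{t+1}2},
\]
where $e=a$ for $t$ even and $e=c$ for $t$ odd. Multiplying these gives
\[
w_t\Phi_\pm(z_t)+w_{t+1}\Phi_\pm(z_{t+1})=0,\qquad \pm=(-1)^t.
\]
With the same sign, $z_{t+1}=\pm\frac12-z_t$. So if $f$ is $R_\pm$-invariant, the terms of $\sum_t w_t\Phi_\pm(z_t)f(z_t)$ cancel in pairs. The unpaired end terms vanish, because $\Phi_-(z_0)=0$ and $\Phi_\pm(z_N)=0$ for $\pm=(-1)^N$. By Lemma \ref{pearson}, $f\mapsto\sum_tw_tf(z_t)$ is a multiple of $\av\cdot$.

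To find the constant, take $f=F_N$, which vanishes at $z_0,\dots,z_{N-1}$. The factor $(z_N-a_t)(z_N+c_t)$ equals the right side of \eqref{pit} with $\zeta$ replaced by $\eta$. So $F_N(z_N)=\Lambda_{\xi,\eta}(N,N)/G_{\xi,\eta}(0,N)$, and the sum is $w_NF_N(z_N)=(\eta-\xi)_N(\zeta)_N$. On the other hand, Lemma \ref{shift} and \eqref{Pi} give $\av{F_N}=(\eta-\xi)_N(\zeta)_N/G_{\xi,\zeta}(0,N)\ne0$. This proves \eqref{sum}.
\end{proof}

%----------------------------------------------------------------
\section{Orthogonality of the bivariate polynomials}

\subsection{Defining the bivariate Bannai-Ito polynomials}

We write $x,y,n,m$ for the $z_1,z_2,n_1,n_2$ of \cite{LV}.

\begin{definition}
Let $a,b,c,d,\epsilon$ be parameters with $a+c,\sigma\notin\mathbb Z_{\le0}$. The bivariate BI polynomials are
\begin{equation}\label{biv}
B_{n,m}(x,y)=(-1)^{nm}\,Q_n(x,y)\,P_m^{(n)}(y),\qquad Q_n(x,y)=P_n(x;\,a-\epsilon,\,\epsilon+y,\,c-\epsilon,\,\epsilon-y).
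\end{equation}
\end{definition}

Applying \eqref{mirror} to the second factor when $n$ is odd, one sees that these are the untruncated polynomials of \cite[Definition 2]{LV}, with
\begin{equation}\label{dict}
a=\beta+\epsilon+\tfrac14,\qquad b=\delta+\tfrac14,\qquad c=\epsilon-\alpha+\tfrac14,\qquad d=\gamma+\tfrac14.
\end{equation}
The truncated polynomials of \cite[Definition 1]{LV} are the special case
\begin{equation}\label{special}
\begin{gathered}
\epsilon=p_2,\qquad a=p_0-p_1+p_2+\tfrac34,\qquad c=p_1+p_2-\tfrac14,\\
b+d=2p_3+\tfrac12,\qquad e_N=-c-\tfrac N2,
\end{gathered}
\end{equation}
where $p_0$ is the parameter called $c$ there.

A prime will mark the quantities of section 1 taken at the parameters of $Q_n$. Thus $\sigma'=a+c$, $k'_n$ and $l'_n$ do not depend on $y$, and $v_n'$ is linear in $y$. Also
\begin{equation}\label{piprime}
\pi_n'=-(y-a_n)(y+c_n),\qquad\text{so that}\qquad (-1)^n\Pi'_n=F_n(y).
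\end{equation}
By \eqref{rec}, $Q_n$ is a polynomial of total degree $n$ which is monic in $x$. Hence, for a polynomial $f(x,y)$, the coefficient $\av f'$ of $Q_0$ in its expansion is a polynomial in $y$. We let $\aav f$ be the result of applying $\av\cdot$ to this polynomial.

\subsection{The orthogonality relation}

In the truncated case \eqref{special}, put
\[
\xi_0=2p_1-p_0-\tfrac12,\qquad \xi_1=2p_1,\qquad \xi_2=2p_1+2p_2,\qquad \xi_3=2p_1+2p_2+2p_3+\tfrac12,
\]
and abbreviate $G_{\xi_0,\xi_1}$ to $G_{01}$, and so on.

\begin{proposition}\label{prop1}
The polynomials \eqref{biv} satisfy
\begin{equation}\label{formal}
\aav{B_{n,m}B_{\tilde n,\tilde m}}=(-1)^{n+m}\,\Pi_{n+m}\,\Gamma_{n,m}\,\delta_{n,\tilde n}\delta_{m,\tilde m},
\end{equation}
where
\[
\Gamma_{n,m}=\frac{\fl n!\,(a+c-2\epsilon)_{\cl n}(2\epsilon)_{\cl n}(a+c)_{\fl n}}{(a+c)_n\,(\sigma)_n}\cdot
\frac{\fl m!\,(a+c+n)_{\cl m}(b+d)_{\cl m}(\sigma+n)_{\fl m}}{(\sigma+n)_m^2}.
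\]
In the truncated case, for $n+m\le N$ and $\tilde n+\tilde m\le N$,
\begin{equation}\label{discrete}
\sum_{0\le i\le j\le N}G_{01}(0,i)\,G_{12}(i,j)\,G_{23}(j,N)\,B_{n,m}(x_i,y_j)B_{\tilde n,\tilde m}(x_i,y_j)
=\Lambda_{03}(n+m,N)\,\Gamma_{n,m}\,\delta_{n,\tilde n}\delta_{m,\tilde m}
\end{equation}
whenever the terms are defined. The grids are $x_i=(-1)^{i+1}(c-\epsilon+\frac i2)$ and $y_j=(-1)^{j+1}(c+\frac j2)$.
\end{proposition}

With $j=N-s$ and $i=N-s-r$, relation \eqref{discrete} is \cite[Proposition 1]{LV} divided by the constant $\Omega_N$ given in the appendix. Its weights are visibly positive when $0<\xi_0<\xi_1<\xi_2<\xi_3$.

\begin{proof}
By \eqref{h} and \eqref{piprime},
\[
\av{Q_nQ_{\tilde n}}'=\delta_{n,\tilde n}\,\frac{\fl n!\,(a+c-2\epsilon)_{\cl n}(2\epsilon)_{\cl n}(a+c)_{\fl n}}{(a+c)_n^2}\,F_n(y).
\]
By Lemma \ref{shift},
\[
\av{F_nP_m^{(n)}P_{\tilde m}^{(n)}}=(-1)^n\frac{(a+c)_n\Pi_n}{(\sigma)_n}\,h_m^{(n)}\,\delta_{m,\tilde m}.
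\]
Inserting \eqref{h} for $h_m^{(n)}$ and using $\Pi_n\Pi_m^{(n)}=\Pi_{n+m}$ gives \eqref{formal}.

For \eqref{discrete} we may take the $\xi$'s generic, since both sides are rational in them. Lemma \ref{trunc} applies to $\av\cdot$ with $(\xi,\eta,\zeta)=(\xi_0,\xi_2,\xi_3)$ and nodes $y_j$. At $y=y_j$ we have $e'_j=\epsilon+(-1)^jy_j=-(c-\epsilon)-\frac j2$. So the lemma also applies to $\av\cdot'$, with $j$ in place of $N$, with $(\xi,\eta,\zeta)=(\xi_0,\xi_1,\xi_2)$ and with nodes $x_i$. Hence
\[
\aav f=\sum_{j=0}^N\frac{G_{02}(0,j)G_{23}(j,N)}{G_{03}(0,N)}\sum_{i=0}^j\frac{G_{01}(0,i)G_{12}(i,j)}{G_{02}(0,j)}\,f(x_i,y_j).
\]
The factor $G_{02}(0,j)$ cancels, and \eqref{discrete} follows from \eqref{formal} and \eqref{Pi}.
\end{proof}

%----------------------------------------------------------------
\section{Multispectrality}

\subsection{Difference equations}

Let $R^x_\pm$ and $R^y_\pm$ be the reflections in $x$ and in $y$, and let $R_0^x=R_0^y=1$. Put
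\[
X_+=\frac{x-a+\epsilon}{2x-\frac12},\quad X_-=\frac{x+c-\epsilon}{2x+\frac12},\quad
Y_+=\frac{y-b}{2y-\frac12},\quad Y_-=\frac{y+d}{2y+\frac12},
\]
together with $X_0=1-X_+-X_-$ and $Y_0=1-Y_+-Y_-$. The operators of \cite{LV} are
\begin{align*}
L_1&=X_+(\epsilon-x+y)(R^x_+-1)+X_-(\epsilon+x-y)(R^x_--1),\\
L_2&=\sum_{(i,j)\ne(0,0)}X_iY_j\,f_{ij}\,(R^x_iR^y_j-1),\qquad
(f_{ij})=\begin{pmatrix}\epsilon-x-y+\frac12&\epsilon-x+y&\epsilon-x+y\\ \epsilon+x-y&\cdot&\epsilon-x+y\\ \epsilon+x-y&\epsilon+x-y&\epsilon+x+y+\frac12\end{pmatrix},
\end{align*}
where the rows $i$ and the columns $j$ are ordered $+,0,-$.

\begin{proposition}\label{prop2}
The polynomials \eqref{biv} satisfy
\[
L_1B_{n,m}=\lambda_n(a+c)\,B_{n,m},\qquad L_2B_{n,m}=\lambda_{n+m}(\sigma)\,B_{n,m}.
\]
\end{proposition}

This is \cite[Proposition 2]{LV} with two misprints of the arXiv text corrected. The shifts in $L_2$ are printed there in the opposite direction, and the eigenvalue for $n+m$ odd is printed with the opposite sign. Both corrections are forced by $B_{0,1}$, since $L_2$ must reduce to $\mathcal L$ on functions of $y$ alone.

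\begin{proof}
The first equation is \eqref{diff} for $Q_n$, because $L_1=\mathcal L'$.

The operators $E_\pm=X_\pm(1-R_\pm^x)$ are idempotent, since $X_\pm(x)+X_\pm(\pm\frac12-x)=1$. Let $V$ be multiplication by $\epsilon+x-y$, and put
\[
K=V-E_+V-VE_-.
\]
Idempotency gives
\begin{equation}\label{key}
E_+K=-E_+VE_-=KE_-.
\end{equation}
Expanding the definition, we find $K=\sum_iX_if_{i+}R_i^x$. We also have $L_1=(x-y-\epsilon)E_+-VE_-$ and $E_+V=x-a+\epsilon+(\epsilon-x-y+\frac12)E_+$. With $\tilde L_1=R^y_+L_1R^y_+$, these give
\begin{equation}\label{K}
K=a-y+L_1+(2y-\tfrac12)E_+=a-y+\tilde L_1+(2y-\tfrac12)E_-.
\end{equation}
Since $K$ commutes with functions of $y$, \eqref{key} and \eqref{K} give $L_1K=K\tilde L_1$. In other words, $KR_+^y$ commutes with $L_1$. As $L_1$ has simple spectrum on polynomials in $x$, it follows that $KR_+^yQ_n$ is $Q_n$ times a function of $y$. That function is found from the leading coefficient in $x$. Since $E_+x^n=n_px^n+\cdots$, it equals
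\begin{equation}\label{lead}
a-y+\lambda_n(a+c)+n_p(2y-\tfrac12)=(-1)^n(a_n-y).
\end{equation}

Now group the terms of $L_2$ by columns. The middle column gives $Y_0L_1=(1-Y_+-Y_-)L_1$, and $\sum_iX_if_{i+}=K(1)=a-y$. So
\[
L_2=L_1+D_++D_-,\qquad D_+=Y_+\big(KR_+^y-(a-y)-L_1\big),
\]
where $D_-$ is the image of $D_+$ under $(x,y,a,b,c,d)\to(-x,-y,c,d,a,b)$. By \eqref{mirror}, this substitution changes $Q_n$ at most by a sign. For a polynomial $f(y)$, equation \eqref{lead} and its image therefore give
\begin{align*}
D_+(Q_nf)&=Q_n\big[(-1)^nY_+(y-a_n)(1-R^y_+)f+n_p(y-b)f\big],\\
D_-(Q_nf)&=-Q_n\big[(-1)^nY_-(y+c_n)(1-R^y_-)f+n_p(y+d)f\big].
\end{align*}
Adding these and using $\lambda_n(a+c)-n_p(b+d)=\lambda_n(\sigma)$, we obtain
\[
L_2(Q_nf)=Q_n\big[\lambda_n(\sigma)+(-1)^n\mathcal L^{(n)}\big]f.
\]
Take $f=P_m^{(n)}$ and note that $\lambda_n(\sigma)+(-1)^n\lambda_m(\sigma+n)=\lambda_{n+m}(\sigma)$.
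\end{proof}

\subsection{Recurrence relations}

Put
\[
\varphi_m=v_m(1-v_m),\qquad \chi_m=1-v_{m-1}-v_m,\qquad \omega_m=\frac{l_m}{\sigma+m}-\frac{k_m}{\sigma+m-1}.
\]
Then $u_m=-k_ml_{m-1}\varphi_{m-1}$. Substituting $v_m=\frac12+\frac{a-c-(-1)^m(b-d)}{2(\sigma+m)}$ and $l_m-k_m=a+c$ in \eqref{rec} gives
\begin{equation}\label{g}
g_m+(a-c)(a+c-\tfrac12)=\omega_m\big[(-1)^m\tfrac{b-d}2+(a-c)(\sigma+m-\tfrac12)\big].
\end{equation}
The shift rule yields two contiguity relations (compare \cite[\S5]{CMVZ}).

\begin{lemma}\label{contig}
One has
\begin{align}
P_m&=P^{(1)}_m+k_m\chi_mP^{(1)}_{m-1}-k_mk_{m-1}\varphi_{m-1}P^{(1)}_{m-2},\label{up}\\
F_1P^{(1)}_m&=P_{m+2}+l_{m+1}\chi_{m+1}P_{m+1}-l_ml_{m+1}\varphi_mP_m.\label{down}
\end{align}
\end{lemma}

\begin{proof}
By continuity we may take the parameters generic. By Lemma \ref{shift}, the $P_m^{(1)}$ are orthogonal for $f\mapsto\av{F_1f}$, with norms $\hat h_m=\av{F_1}h_m^{(1)}$. Computing Fourier coefficients in the two bases gives, for some constants $\kappa_m$,
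\[
P_m=P_m^{(1)}+\kappa_mP^{(1)}_{m-1}+\frac{h_m}{\hat h_{m-2}}P^{(1)}_{m-2},\qquad
F_1P_m^{(1)}=P_{m+2}+\kappa_{m+1}\frac{\hat h_m}{h_{m+1}}P_{m+1}+\frac{\hat h_m}{h_m}P_m.
\]
We have $k^{(1)}_m=k_m$, $l^{(1)}_m=l_{m+2}$, $v_m^{(1)}=1-v_{m+1}$ and $\av{F_1}=-l_0l_1\varphi_0$. Thus $u_m^{(1)}=-k_ml_{m+1}\varphi_m$, and the product telescopes to $\hat h_m/h_m=-l_ml_{m+1}\varphi_m$. Consequently $\hat h_m/h_{m+1}=l_{m+1}/k_{m+1}$ and $h_m/\hat h_{m-2}=-k_mk_{m-1}\varphi_{m-1}$.

It remains to find $\kappa_m$. Since $l_t+k_{t+1}=\sigma+t$, we have $A_t+C_{t+1}=(\sigma+t)v_t-k_{t+1}$. Hence $g_t-(C_{t+1}-C_t)$ equals $b$ for $t$ even and $\frac12-b$ for $t$ odd. The coefficient of $z^{m-1}$ in $P_m$ is $-\sum_{t<m}g_t$, which is therefore $-C_m$ plus a quantity depending only on $b$ and $m$. So $\kappa_m=C_m^{(1)}-C_m=k_m\chi_m$.
\end{proof}

\begin{proposition}\label{prop3}
The polynomials \eqref{biv} satisfy
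\[
(-1)^ny\,B_{n,m}=B_{n,m+1}+(-1)^ng_m^{(n)}B_{n,m}+u_m^{(n)}B_{n,m-1}
\]
and, with $\alpha,\beta$ as in \eqref{dict},
\begin{align*}
(x-\alpha^2+\beta^2)B_{n,m}={}&\theta_1B_{n+1,m}+\theta_2B_{n+1,m-1}+\theta_3B_{n+1,m-2}\\
&+\theta_4B_{n,m+1}+\theta_5B_{n,m}+\theta_6B_{n,m-1}\\
&+\theta_7B_{n-1,m+2}+\theta_8B_{n-1,m+1}+\theta_9B_{n-1,m}.
\end{align*}
Here, with $\psi_n=k'_nl'_{n-1}/(a+c+n-1)^2$,
\begin{gather*}
\theta_1=(-1)^m,\qquad \theta_2=(-1)^{n+m+1}k_m\chi_m^{(n)},\qquad \theta_3=(-1)^{m+1}k_mk_{m-1}\varphi^{(n)}_{m-1},\\
\theta_4=\omega_n',\qquad \theta_5=\omega'_n\omega^{(n)}_m\big[(-1)^{n+m}\tfrac{b-d}2+(a-c)(\sigma+n+m-\tfrac12)\big],\qquad \theta_6=\omega_n'u_m^{(n)},\\
\theta_7=(-1)^m\psi_n,\qquad \theta_8=(-1)^{n+m+1}\psi_n\,l^{(n-1)}_{m+1}\chi^{(n-1)}_{m+1},\qquad
\theta_9=(-1)^{m+1}\psi_n\,l^{(n-1)}_ml^{(n-1)}_{m+1}\varphi^{(n-1)}_m.
\end{gather*}
\end{proposition}

\begin{proof}
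The first relation is \eqref{rec} for $P_m^{(n)}$. For the second, note that $\beta^2-\alpha^2=(a-c)(a+c-2\epsilon-\frac12)$. By \eqref{g} and \eqref{piprime}, the recurrence relation of $Q_n$ reads
\[
(x-\alpha^2+\beta^2)Q_n=Q_{n+1}+\omega'_n\big[(-1)^ny+(a-c)(a+c+n-\tfrac12)\big]Q_n+\psi_n\,(y-a_{n-1})(y+c_{n-1})\,Q_{n-1}.
\]
Multiply by $P_m^{(n)}(y)$. In the first term use \eqref{up} with the parameters $(a_n,b,c_n,d)$. In the second use \eqref{rec} and \eqref{g} with the same parameters, noting that $a_n-c_n=(-1)^n(a-c)$. In the third use \eqref{down} with the parameters $(a_{n-1},b,c_{n-1},d)$. Restoring the signs in \eqref{biv} gives the three rows of coefficients.
\end{proof}

%----------------------------------------------------------------
\section{Conclusion}

Propositions \ref{prop1}--\ref{prop3} recover the three propositions of \cite{LV} from the univariate relations \eqref{diff} and \eqref{rec}. Even the univariate weights and norms are derived along the way. Each weight, norm and recurrence coefficient is given by a single formula valid for all parities, and \eqref{formal} extends the orthogonality to the untruncated polynomials. It would be natural to ask whether \eqref{key} can be iterated to reach the operators in more variables found in \cite{DD}.

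%----------------------------------------------------------------
\appendix
\section{Appendix}

This appendix identifies our formulas with those printed in \cite{LV}. It is not used in the proofs.

\paragraph{Weights.} Put $j=N-s$, $i=j-r$ and $\mu=\xi_1-\xi_0=p_0+\frac12$. The grid points $z_1(r)$ and $z_2(s)$ of \cite{LV} are $x_i$ and $y_j$. The four formulas printed there for each of $w^{(1)}$ and $w^{(2)}$ are the parity cases of
\begin{align*}
w^{(1)}_{r,j}&=(-1)^r\frac{(\xi_2-\xi_1)_{\cl r}\,(-\fl j)_{\fl j-\fl i}\,(1-\xi_1-j)_{\fl r}\,(1-\xi_0-\cl j)_{\cl j-\cl i}}
{\fl r!\,(1-\mu-\cl j)_{\cl j-\cl i}\,(1-\xi_1-\fl j)_{\fl j-\fl i}\,(1-\xi_2-j)_{\cl r}},\\[0.4em]
w^{(2)}_{s,N}&=(-1)^{\cl N-\cl j}\frac{(1-\xi_0-\cl N)_{\cl N-\cl j}\,(1-\xi_2-N)_{\fl s}\,(\xi_3-\xi_2)_{\cl s}}
{\fl s!\,\fl j!\,(1-\mu-\cl N)_{\cl N-\cl j}\,(1-\xi_2-N)_s\,(1-\xi_3-N)_{\cl s}\,(1-\xi_1-j)_{\cl j}}.
\end{align*}
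The factor $(-\fl j)_{\fl j-\fl i}$ vanishes for $i<0$, so the sum over $0\le r,s\le N$ reduces to $0\le i\le j\le N$. Applying the rule
\begin{equation}\label{reverse}
(1-z-k)_t=(-1)^t\,(z)_k/(z)_{k-t}
\end{equation}
to each symbol gives
\[
w^{(1)}_{r,j}=\frac{G_{01}(0,i)G_{12}(i,j)}{G_{01}(0,j)G_{12}(j,j)},\qquad
w^{(2)}_{s,N}=\Omega_N\,G_{01}(0,j)G_{12}(j,j)G_{23}(j,N),\qquad
\Omega_N=\frac{(-1)^{\cl N}(\xi_0)_{\cl N}}{(\mu)_{\cl N}(\xi_3)_N}.
\]
Hence $w^{(1)}w^{(2)}$ is $\Omega_N$ times the weight in \eqref{discrete}.

\paragraph{Norms.} Put $M=n+m$ and $\nu=a+c=p_0+2p_2+\frac12$, and note that $\sigma=p_0+2p_2+2p_3+1$. In each of the eight formulas for $H$ in \cite{LV}, join the two Pochhammer symbols in the numerator of the second fraction. The formulas then become the parity cases of
\begin{align*}
H_{n,m,N}={}&\frac{\fl n!\,\fl m!\,(2p_2)_{\cl n}\,(2p_3+\frac12)_{\cl m}\,(\nu+\fl n)_{\fl N}\,(1-\xi_0-\cl N)_{\cl N-\cl{N-M}}}
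{\fl{N-M}\,!\,(\mu+\cl n)_{\cl N-\cl n}\,(\nu+\fl n)^2_{\cl n}\,(\nu+n+\cl m)_{\fl N-\cl n-\cl m}}\\
&\times\frac{(\sigma+n+\fl m)_{\cl{N+M}-n-\fl m}}{(\sigma+n+\fl m)_{\cl m}^2\,(1-\xi_3-N)_{\cl{N-M}}},
\end{align*}
with the convention $(z)_{-1}=1/(z-1)$. By \eqref{reverse} and $(z)_{k+t}=(z)_k(z+k)_t$, this equals $\Omega_N\Lambda_{03}(M,N)\Gamma_{n,m}$.

\paragraph{The operator $L_2$.} Under \eqref{dict}, the eight off-diagonal coefficients $c_{i,j}$ of \cite{LV} are the products $X_iY_jf_{ij}$. To sum them, use
\[
X_+-X_-=2(a-c)-4xX_0,\qquad 4x(X_--X_+)=2(a+c-2\epsilon)-1+X_0,
\]
and the same identities for $Y$, in which $x,\,a-\epsilon,\,c-\epsilon$ are replaced by $y,\,b,\,d$. The three columns contribute
\[
Y_+(a-y),\qquad Y_0\big[\tfrac{a+c}2-\tfrac14+2(a-c)y-(\epsilon+4xy-\tfrac14)X_0\big],\qquad Y_-(c+y).
\]
The negative of their sum is $\frac14-\frac\sigma2-(a-c)(b-d)+(\epsilon+4xy-\frac14)X_0Y_0$, which is the printed $c_{0,0}$.

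\paragraph{Recurrence coefficients.} Substituting \eqref{dict} in $\theta_i$ gives the coefficient $\theta^{(i)}_{n,m}$ of \cite{LV} directly for $i=1,2,3,7,9$, and for $i=4$ after writing $l'_n=a+c+n-k'_{n+1}$. Also
\[
\theta_5=(-1)^{n+1}(\sigma+n+m)(\sigma+n+m-1)\,\omega_n'\,\omega_m^{(n)}\chi_m^{(n)}.
\]
The printed forms for $i=5,6,8$ then follow by applying the identities
\begin{align*}
(\sigma+m)\,\omega_m&=a+c-\frac{k_m}{\sigma+m-1},& (\sigma+m-1)\,\chi_m&=v_m-a+c-\tfrac12,\\
(\sigma+m-1)\,\omega_m&=a+c-1+\frac{k_{m+1}}{\sigma+m},& (\sigma+m)\,\chi_m&=\tfrac12-a+c-v_{m-1}
\end{align*}
at the primed or shifted parameters.

\end{document}
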